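\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title[Higher order error bounds without separation]{Higher order error bounds for radial basis function interpolation without a separation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a radial basis function (RBF) with native space $H^\tau$, Schaback's doubling trick gives interpolation errors of size $h^{2\tau-\sigma}$ in Sobolev norms of order $\sigma\le\tau$, where $h$ is the fill distance. Hangelbroek and Rieger extended this to $\sigma>\tau$, at the cost of a factor $\rho^{\sigma-\tau}$, where $\rho$ is the mesh ratio.

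We show that the mesh ratio drops out when the derivatives are measured in $L_p$ with $p$ slightly below $2$: the rate $h^{2\tau-\sigma}$ holds for arbitrary dense sites if $\tau<\sigma<\tau+\frac1p-\frac12$. For larger $\sigma$, up to the regularity of the kernel, the factor is $\rho^{\sigma-\tau-1/p+1/2}$. Both the threshold and this factor are sharp when $d\ge2$ and $\tau>3/2$. A counterexample shows that the admissible range of $p$ must depend on the kernel. The proof combines a weighted energy estimate with a packing estimate for the zeros of the error.
\end{abstract}

\maketitle

\section{Introduction}
Interpolation by a positive definite radial basis function (RBF) $\phi$ is possible at every finite set $\Xi\subset\R^d$, however irregular. The classical error analysis is just as tolerant. In norms no stronger than that of the native space, the error $f-I_\Xi f$ is controlled by the size of the largest hole in $\Xi$. In stronger norms, the available multivariate bounds also involve the smallest distance between two sites, so a single additional site can ruin them. The goal of this paper is to find out when that dependence can be removed, and how large it is when it cannot.

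The question arises whenever derivatives of an interpolant stand in for derivatives of the target, as in pseudospectral methods. It matters most when the sites are supplied with the data and cannot be assumed quasi-uniform.

\subsection{The doubling trick and the mesh ratio}
Let $\phi$ have native space $H^\tau(\R^d)$, $\tau>d/2$, and let $f=\phi*\nu$ with $\nu\in L_2$ supported in a compact region $\Omega\supset\Xi$. Write $h$ for the fill distance, $q$ for the separation radius and $\rho=h/q$. The doubling trick \cite{Sch} bounds the error in $W_2^\sigma(\Omega)$ by $Ch^{2\tau-\sigma}\|\nu\|_2$ when $0\le\sigma\le\tau$. Hangelbroek and Rieger \cite[Theorem 5.1]{HR} proved
\begin{equation}\label{old}
\|f-I_\Xi f\|_{H^\sigma}\le Ch^{2\tau-\sigma}\rho^{\sigma-\tau}\|\nu\|_2
\qquad(\sigma>\tau,\ \lceil\sigma\rceil<2\tau-d/2)
\end{equation}
for kernels that are smooth perturbations of a power or a logarithmic power of $|x|$.

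Since then, Hangelbroek, Rieger and Wright \cite{HRW} have obtained Besov estimates for an associated approximation scheme, along with higher order interpolation estimates on manifolds. Karvonen, Santin and Wenzel \cite{KSW} have treated targets of intermediate smoothness. Wenzel \cite{Wenzel} has proved Bernstein inequalities in the power spaces of general Sobolev kernels, for all orders below $2\tau-d/2$. Where these works estimate an interpolant above the native norm, they do so through a Bernstein inequality, and hence through $q$.

Put $\gamma=\frac1p-\frac12$. We show in Theorem \ref{main} that, for a class of kernels containing all Mat\'ern kernels, there is $p_0<2$ such that for $p_0\le p\le2$
\begin{equation}\label{new}
\|f-I_\Xi f\|_{W_p^\sigma(\Omega)}\le Ch^{2\tau-\sigma}\|\nu\|_2\times
\begin{cases}
1,&\tau<\sigma<\tau+\gamma,\\
\rho^{\sigma-\tau-\gamma},&\tau+\gamma<\sigma<2\tau-d+d/p.
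\end{cases}
\end{equation}
The first line is the main point. It gives the optimal rate at orders above that of the native space, with no condition on the spacing of the sites. It persists at $\sigma=\tau+\gamma$ in the Besov space $B^\sigma_{p,2}$. At $p=2$ we recover \eqref{old} for every kernel with native space $H^\tau$, and without rounding $\sigma$. That case is the easy one, and is close to what can be assembled from \cite{HRW,NWW06,Wenzel}.

Two further results show how far \eqref{new} can be improved. If $d\ge3$, or if $d=2$ and $\tau>3/2$, it is sharp up to a constant for every pair $q\le h$. Moreover, it cannot be extended to all $1\le p\le2$ within our class: for each $p<2$ there is a kernel in the class for which the first line fails. The situation resembles that of Meyers' theorem \cite{Meyers}. We do not know whether $p_0=1$ is possible for the Mat\'ern kernels themselves, and we make no claim of sharpness for $d=1$, or for $d=2$ and $\tau\le3/2$.

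\subsection{Outline}
Section \ref{S:back} fixes notation and recalls the doubling argument. Section \ref{S:Bern} reduces the problem to a bound for local means of the coefficients of the interpolant.

Section \ref{S:weight} proves that bound. At a given location and scale, either the error is close to a polynomial, and its zeros lie near a hypersurface, or its energy decays on passing to the next scale. A weight built from the error itself makes this alternative quantitative.

Section \ref{S:PD} contains the main theorem and the two negative results. Section \ref{S:CPD} treats surface splines. The packing estimate for zeros does not involve kernels, and is proved in Appendix \ref{app}.

\section{Notation and Background}\label{S:back}
Functions are real valued, and $\|\cdot\|_p$ is the norm of $L_p(\R^d)$. The constants $c,C>0$ may change between occurrences. Unless we say otherwise, they depend neither on the sites nor on the target. We write $t_+=\max(t,0)$, $i\wedge j=\min(i,j)$ and $\gamma=\frac1p-\frac12$. We fix $\tau>d/2$ and an integer $n\ge2\tau+1$.

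The set $\Omega\subset\R^d$ is compact and satisfies an interior cone condition. Its interior is $\Omega^\circ$, and $U$ is any open ball containing $\Omega$. For finite $\Xi\subset\Omega$ let
$$h=h_\Xi=\max_{x\in\Omega}\dist(x,\Xi),\qquad q=q_\Xi=\tfrac12\min_{\xi\ne\xi'}|\xi-\xi'|,\qquad\rho=h/q.$$
We call $\Xi$ sufficiently dense if $h\le h_0$, where $h_0\le1$ depends on $\Omega$ and $\tau$. The cone condition then gives $q\le h$. The integer $j_0\ge0$ is defined by $2^{-j_0}\le h<2^{1-j_0}$.

\smallskip
\paragraph{\bf Sobolev and Besov spaces}
The spaces $H^s$, $W_p^s$ and $B^s_{p,r}$ are taken on $\R^d$ unless a set is indicated, in which case they are defined by restriction. Fix an even $G\in C_c^\infty(B(0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,n-1$, and put $G_j=2^{jd}G(2^j\cdot)$. We use the following standard facts, valid for $1\le p,r\le\infty$; see \cite{Abels,Rychkov,Triebel}.
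\begin{itemize}
\item For $t>0$,
\begin{equation}\label{means}
\|T\|_{B^{-t}_{p,r}}\asymp\bigl\|(2^{-jt}\|G_j*T\|_p)_{j\ge0}\bigr\|_{\ell_r}.
\end{equation}
For $0<\sigma<n$ and every multi-index $\alpha$,
\begin{equation}\label{means2}
\|D^\alpha(G_j-G_{j-1})*u\|_p\le C_\alpha2^{j(|\alpha|-\sigma)}\|u\|_{B^\sigma_{p,\infty}}.
\end{equation}
\item A \emph{symbol of order $t$} is a smooth function $a$ with $|D^\alpha a(\omega)|\le C_\alpha(1+|\omega|)^{t-|\alpha|}$ for all $\alpha$. The Fourier multiplier $a(D)$ then maps $B^s_{p,r}$ boundedly to $B^{s-t}_{p,r}$.
\item We have $B^s_{2,2}=H^s$, and $B^s_{p,2}\subset H^{s-d\gamma}$ for $p\le2$. For $s>0$ we have $B^s_{p,1}\subset W^s_p\subset B^s_{p,\infty}$. The space $B^s_{p,r}(U)$ grows as $p$ decreases, and for $\epsilon>0$
\begin{equation}\label{interp}
\|u\|_{B^s_{p,1}(U)}^2\le C\|u\|_{B^{s-\epsilon}_{p,2}(U)}\|u\|_{B^{s+\epsilon}_{p,2}(U)}.
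\end{equation}
\end{itemize}

\paragraph{\bf Radial basis functions and native spaces}
We use the Fourier transform $\widehat u(\omega)=\int u(x)e^{-ix\cdot\omega}\dif x$.

\begin{assumption}\label{A1}
The kernel $\phi$ is continuous and even, and $\widehat\phi(\omega)\asymp(1+|\omega|)^{-2\tau}$.
\end{assumption}

This says that the native space $\N$, with inner product $(2\pi)^{-d}\int\widehat u\,\overline{\widehat v}/\widehat\phi$, is $H^\tau$ with an equivalent norm. For $T\in H^{-\tau}$ we have $\langle\phi*T,v\rangle_\N=\langle T,v\rangle$.

We need the zeros inequality (cf.\ \cite{NWW05}): if $\Xi$ is sufficiently dense and $v|_\Xi=0$, then
\begin{equation}\label{zeros}
\|v\|_{L_2(\Omega)}\le Ch^\tau|v|_{W_2^\tau(\R^d)}.
\end{equation}
Indeed, local polynomial reproduction \cite[Theorem 3.14]{Wend} bounds $|v(z)|$, for $z\in\Omega$, by three times the uniform distance on $B(z,Ch)$ from $v$ to the polynomials of degree $\lceil\tau\rceil$. This distance is at most $Ch^{\tau-d/2}|v|_{W_2^\tau(B(z,Ch))}$. Squaring and integrating in $z$ gives \eqref{zeros}.

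Let $f=\phi*\nu$ with $\nu\in L_2$ supported in $\Omega$. Then $I_\Xi f=\phi*\mu$ for a measure $\mu=\sum_{\xi\in\Xi}\mu_\xi\delta_\xi$. The error $u=\phi*(\nu-\mu)$ vanishes on $\Xi$, and
\begin{equation}\label{galerkin}
\langle u,v\rangle_\N=\int\nu v\qquad\text{for all $v\in H^\tau$ with $v|_\Xi=0$.}
\end{equation}
Taking $v=u$ and using \eqref{zeros} gives Schaback's estimate
\begin{equation}\label{doubling}
\|\nu-\mu\|_{H^{-\tau}}\asymp\|u\|_{H^\tau}\le Ch^\tau\|\nu\|_2.
\end{equation}

\section{A Bernstein estimate for the coefficients}\label{S:Bern}
As in \cite{HRW}, we estimate $\nu-\mu$ in a space of negative order and convolve with $\phi$ afterwards. The relevant quantities are
\begin{equation}\label{yj}
y_j(p)=2^{-j\tau}(2^jh)^\gamma\|G_j*\mu\|_p\qquad(j\ge j_0).
\end{equation}

\begin{lemma}\label{bernstein}
Let $1\le p\le2$ and $\tau\le\sigma<2\tau-d+d/p$. Let $\nu\in L_2$ be supported in $\Omega$, let $\mu$ be a measure on a sufficiently dense $\Xi$, and suppose $h^\tau\|\nu\|_2+\|\nu-\mu\|_{H^{-\tau}}\le\M$. If $p<2$, suppose also that $\sum_{j\ge j_0}y_j(p)^2\le\M^2$. Then
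$$\|\nu-\mu\|_{B^{\sigma-2\tau}_{p,2}}\le Ch^{\tau-\sigma}\rho^{(\sigma-\tau-\gamma)_+}\M.$$
\end{lemma}

\begin{proof}
For $p=2$, the bound $\sum y_j^2\le C\M^2$ follows from \eqref{means} and $\|G_j*\nu\|_2\le C\|\nu\|_2$. So it is available in every case.

We apply \eqref{means} with $t=2\tau-\sigma>d-d/p$. All functions involved are supported within distance $1$ of $\Omega$, so their $L_p$ norms are dominated by their $L_2$ norms. The indices $j<j_0$ therefore contribute at most $C2^{j_0(\sigma-\tau)}\|\nu-\mu\|_{H^{-\tau}}$, and the terms $G_j*\nu$ with $j\ge j_0$ contribute at most $Ch^t\|\nu\|_2$. Both are bounded by $Ch^{\tau-\sigma}\M$.

Let $2^{-J}\le q<2^{1-J}$. For $j_0\le j\le J$,
$$2^{-jt}\|G_j*\mu\|_p=h^{\tau-\sigma}(2^jh)^{\sigma-\tau-\gamma}y_j\le Ch^{\tau-\sigma}\rho^{(\sigma-\tau-\gamma)_+}y_j.$$
For $j\ge J$ the functions $G_j(\cdot-\xi)$ have disjoint supports, so $\|G_j*\mu\|_p=2^{(j-J)(d-d/p)}\|G_J*\mu\|_p$. The remaining terms thus decrease geometrically.
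\end{proof}

\section{A weighted energy estimate}\label{S:weight}
For $p<2$ we ask that $\phi$ invert an elliptic operator, up to an error of lower order.

\begin{assumption}\label{A2}
There are $0<\eta\le\frac12$ and an even symbol $a$ of order $2\tau$, with $a(\omega)\ge c(1+|\omega|)^{2\tau}$, such that
$$|\widehat\phi(\omega)-1/a(\omega)|\le C(1+|\omega|)^{-2\tau-\eta}.$$
\end{assumption}

\begin{example}
The Mat\'ern kernel of any real order $\tau>d/2$ has $\widehat\phi=c(1+|\omega|^2)^{-\tau}$, and satisfies both assumptions.
\end{example}

\begin{example}
Let $\phi$ be the Wendland function obtained from $(1-r)_+^\ell$ by $k$ applications of $g\mapsto\int_r^\infty tg(t)\dif t$, where $\ell$ is an integer exceeding $\tau=k+\frac{d+1}2$. It satisfies Assumption \ref{A1}; see \cite{CH,Wend}. Split $\phi$ with a smooth radial cutoff. The part near the origin has Fourier transform $c|\omega|^{-2\tau}+O(|\omega|^{-2\tau-2})$. The other part vanishes to order $\ell+k$ at the unit sphere, so its transform is $O(|\omega|^{-\ell-\tau})$. Hence Assumption \ref{A2} holds. In even dimensions this includes the functions of minimal degree.
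\end{example}

Put $A=a(D)$. Throughout this section, $u\in H^\tau$ is any nonzero function with
\begin{equation}\label{equation}
u|_\Xi=0,\qquad Au=\nu-\mu+w,
\end{equation}
where $\nu\in L_2$, $w\in H^{\eta-\tau}$ and $\mu$ is a measure on $\Xi$. We set
$$\M=\|u\|_{H^\tau}+h^\tau\|\nu\|_2+\|w\|_{H^{\eta-\tau}},\qquad\kappa=\tfrac12\min(\tau-d/2,\eta).$$

\subsection{Local approximation numbers}
Choose smooth even functions $\psi_j$, $j\ge0$, with $\sum\psi_j^2=1$, where $\psi_0$ is supported in $|\omega|\le2$ and, for $j\ge1$, $\psi_j=\psi(2^{-j}\cdot)$ is supported in $2^{j-1}\le|\omega|\le2^{j+1}$. Define kernels by $\widehat K_j=\psi_ja^{-1/2}$ and $\widehat L_j=\psi_ja^{1/2}$, and set
$$g_j=L_j*u=K_j*Au,\qquad\Delta_ju=K_j*g_j,\qquad u_j=\sum_{i\le j}\Delta_iu.$$
Then $u_j\to u$ in $H^\tau$, $Au=\sum L_j*g_j$, and $\sum\|g_j\|_2^2=\langle Au,u\rangle$.

Let $\theta_j(x)=2^{jd}(1+2^j|x|)^{-d-2}$. The symbol estimates give, for $|\alpha|\le n$,
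\begin{equation}\label{kernels}
(1+2^j|x|)|D^\alpha K_j(x)|\le C2^{j(|\alpha|-\tau)}\theta_j(x),\qquad|L_j|\le C2^{j\tau}\theta_j.
\end{equation}
For $j\ge1$ the function $\widehat L_j$ vanishes near the origin, so we can also write
\begin{equation}\label{moments}
L_j=\sum_{|\alpha|=n}D^\alpha L_{j,\alpha},\qquad|L_{j,\alpha}|\le C2^{j(\tau-n)}\theta_j.
\end{equation}

The approximation error at scale $2^{-j}$ will be majorized by the positive continuous function
\begin{equation}\label{ej}
e_j=2^{-j\tau}\Bigl(\sum_{i\ge0}2^{-2\kappa|i-j|}\,\theta_{i\wedge j}*g_i^2\Bigr)^{1/2}.
\end{equation}

\begin{lemma}\label{pointwise}
For all $j\ge0$,
\begin{equation}\label{H}
\begin{aligned}
e_j(y)&\le Ce_j(x)&&\text{if }|x-y|\le2^{-j},\\
|u-u_j|&\le Ce_j,\\
|D^\alpha\Delta_ju|+|D^\alpha\Delta_{j+1}u|&\le C2^{j|\alpha|}e_j&&\text{if }|\alpha|\le n,\\
|D^\alpha u_j|&\le C2^{jn}e_j&&\text{if }|\alpha|=n.
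\end{aligned}
\end{equation}
Moreover, $|G_j*Au|\le C2^{2j\tau}e_j$.
\end{lemma}

\begin{proof}
The first line holds because a shift by at most $2^{-j}$ changes $\theta_{i\wedge j}$ by a bounded factor. By \eqref{kernels}, Cauchy--Schwarz and $\theta_i\le2^{d(i-j)_+}\theta_{i\wedge j}$,
$$|D^\alpha\Delta_iu|\le C2^{i|\alpha|}\,2^{(j-i)\tau+\kappa|i-j|+\frac d2(i-j)_+}e_j.$$
This contains the third line. Summing over $i>j$ with $\alpha=0$ gives the second, and summing over $i\le j$ with $|\alpha|=n$ gives the fourth. Finally, \eqref{kernels} and \eqref{moments} give $|G_j*L_i|\le C2^{i\tau-n(i-j)_+}\theta_{i\wedge j}$. Hence
$$|G_j*Au|\le C\sum_i2^{i\tau-n(i-j)_+}2^{j\tau+\kappa|i-j|}e_j\le C2^{2j\tau}e_j.\qedhere$$
\end{proof}

For a polynomial $P$ of degree less than $n$, with homogeneous parts $P^{(k)}$, let
$$\|P\|_{(j)}=\sum_{k<n}2^{-jk}\|P^{(k)}\|,\qquad\|P^{(k)}\|=\max_{|y|=1}|P^{(k)}(y)|.$$
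Let $P_{j,x}$ be the Taylor polynomial of degree $n-1$ of $u_j(x+\cdot)$ at $0$. Define
$$m_j(x)=\|P_{j,x}\|_{(j)},\qquad\beta_j=\frac{e_j}{e_j+m_j},\qquad S_j=\sum_{j_0\le i<j}\beta_i.$$
Thus $\beta_j(x)\in(0,1]$ bounds the relative error with which a polynomial describes $u$ on $B(x,2^{-j})$. It is an analogue, for the function $u$, of the $\beta$-numbers of Jones \cite{Jones}. Taylor's formula and \eqref{H} give $m_j(y)\le C(m_j(x)+e_j(x))$ for $|x-y|\le2^{-j}$. Consequently
\begin{equation}\label{slow}
\beta_j(y)\asymp\beta_j(x)\qquad\text{if }|x-y|\le3\cdot2^{-j}.
\end{equation}
The definition of $\beta_j$ and \eqref{H} also give
\begin{equation}\label{product}
\beta_j|D^\alpha u_j|\le C2^{j|\alpha|}e_j\qquad(|\alpha|\le n).
\end{equation}

\subsection{Decay of the energy}
We test \eqref{equation} with an exponential weight times $u$, in the manner of Agmon \cite{Agmon}. Such a product vanishes on $\Xi$ whatever the weight is, so we are free to let the weight depend on $u$.

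\begin{lemma}\label{weighted}
There is $c_1>0$, depending only on $d,\tau,\eta$ and $a$, such that
$$\sum_{j\ge j_0}2^{-2j\tau}\int2^{c_1S_j}|G_j*\mu|^2\le C\M^2.$$
\end{lemma}

\begin{proof}
\emph{Step 1: the weights.} Let $b_j$ be the convolution of $\beta_j$ with a standard nonnegative mollifier of radius $2^{-j}$. Then $0\le b_j\le1$, and \eqref{slow} gives $b_j\asymp\beta_j$ and $|D^\alpha b_j|\le C_\alpha2^{j|\alpha|}\beta_j$. For $J>j_0$ and a small $0<\epsilon\le\kappa$, define
$$\log_2W_j=\epsilon\sum_{j_0\le i<j\wedge J}b_i.$$
The constants below do not depend on $J$ or $\epsilon$. We have $W_j=1$ for $j\le j_0$, and $W_j\le W_{j+1}\le2^\kappa W_j$. The chain rule gives
\begin{equation}\label{W1}
\begin{aligned}
|D^\alpha W_j|&\le C\epsilon2^{j|\alpha|}W_j&&(1\le|\alpha|\le n),\\
|D^\alpha(W_{j+1}-W_j)|&\le C\epsilon2^{j|\alpha|}\beta_jW_j&&(|\alpha|\le n).
\end{aligned}
\end{equation}
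Furthermore,
$$\Bigl|\log\frac{W_j(y)}{W_j(x)}\Bigr|\le C\epsilon\sum_{i<j}\min(1,2^i|x-y|)\le C\epsilon\log(1+2^j|x-y|).$$
Once $C\epsilon\le1$, Bernoulli's inequality yields
\begin{equation}\label{W2}
|W_j(y)-W_j(x)|\le C\epsilon2^j|x-y|W_j(x),\qquad\theta_j*W_j^{\pm1}\le CW_j^{\pm1}.
\end{equation}

Set $\E^2=\sum_j\int W_jg_j^2$, which is finite, and $E_j=2^{j\tau}\|W_j^{1/2}e_j\|_2$. By \eqref{W2},
$$\int W_j\,(\theta_{i\wedge j}*g_i^2)\le C2^{\kappa|i-j|}\int W_{i\wedge j}\,g_i^2\le C2^{\kappa|i-j|}\int W_ig_i^2.$$
Inserting this into \eqref{ej} gives
\begin{equation}\label{Ej}
\sum_jE_j^2\le C\E^2.
\end{equation}

\emph{Step 2: a lower bound.} Let $v=W_Ju$. It lies in $H^\tau$ and vanishes on $\Xi$. By telescoping,
$$\sum_{j\le l}\bigl(W_j\Delta_ju+(W_{j+1}-W_j)u_j\bigr)=W_{l+1}u_l,$$
and the right side tends to $v$ in $H^\tau$. Write the $j$th summand as $K_j*(W_jg_j)+r_j$, where
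$$r_j(x)=\int K_j(x-y)\bigl(W_j(x)-W_j(y)\bigr)g_j(y)\dif y+(W_{j+1}-W_j)(x)\,u_j(x).$$
Since $K_j*Au=g_j$, we obtain
$$\langle Au,v\rangle=\E^2+\sum_j\sum_i\int g_i\,(L_i*r_j).$$
Apply \eqref{kernels}, \eqref{W1} and \eqref{W2} to the first term of $r_j$, and \eqref{W1} and \eqref{product} to the second. This gives
$$|D^\alpha r_j|\le C\epsilon2^{j|\alpha|}W_je_j\qquad(|\alpha|\le n).$$
By \eqref{W2}, convolution with $\theta_i$ is bounded on $L_2(W_i^{-1}\dif x)$, uniformly in $i$. For $i\le j$ we use \eqref{kernels} and $W_j\le2^{\kappa(j-i)}W_i$. For $i>j$ we use \eqref{moments} and $W_j\le W_i$. The result is
$$\|W_i^{-1/2}(L_i*r_j)\|_2\le C\epsilon E_j\times
\begin{cases}2^{-(j-i)(\tau-\kappa/2)},&i\le j,\\2^{-(i-j)(n-\tau)},&i>j.\end{cases}$$
By Cauchy--Schwarz and \eqref{Ej}, the double sum has modulus at most $C\epsilon\E^2$. We now fix $\epsilon$ so small that $\langle Au,v\rangle\ge\frac12\E^2$.

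\emph{Step 3: an upper bound.} We have $v-u=\sum_{j\ge j_0}v_j$, where
$$v_j=(W_j-1)\Delta_ju+(W_{j+1}-W_j)u_j.$$
As before, $|D^\alpha v_j|\le C2^{j|\alpha|}W_je_j$ for $|\alpha|\le n$. Since $W_j\le2^{\kappa(j-j_0)}$,
$$\|v_j\|_{H^t}\le C2^{j(t-\tau)}2^{\kappa(j-j_0)/2}\E\qquad(0\le t\le n).$$
Summation gives $\|v-u\|_2\le Ch^\tau\E$ and $\|v-u\|_{H^{\tau-\eta}}\le C\E$. The measure $\mu$ annihilates $v-u$, so
$$\tfrac12\E^2\le\langle Au,u\rangle+\langle\nu+w,v-u\rangle\le C\M^2+C\M\E.$$
Thus $\E\le C\M$.

\emph{Step 4: the measure.} We have $\mu=\nu+w-Au$ and $\|G_j*w\|_2\le C2^{j(\tau-\eta)}\M$. Lemma \ref{pointwise} therefore gives, for $j\ge j_0$,
$$2^{-2j\tau}\int W_j|G_j*\mu|^2\le CE_j^2+C2^{\kappa(j-j_0)}\bigl(2^{-2j\tau}\|\nu\|_2^2+2^{-2j\eta}\M^2\bigr).$$
The sum over $j\ge j_0$ is at most $C\M^2$. Let $J\to\infty$ and use $b_i\ge c\beta_i$.
\end{proof}

By Lemma \ref{weighted}, little of $G_j*\mu$ lies where $S_j$ is large. By Lemma \ref{packing} in the appendix, the sites at which $S_j$ is small occupy no more room than a hypersurface does. H\"older's inequality combines the two facts.

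\begin{theorem}\label{gain}
There is $\gamma_0\in(0,\frac12]$, depending only on $d,\tau,\eta$ and $a$, with the following property. If \eqref{equation} holds and $0<\gamma\le\gamma_0$, then the numbers \eqref{yj} satisfy $\sum_{j\ge j_0}y_j(p)^2\le C\M^2$.
\end{theorem}

\begin{proof}
The function $G_j*\mu$ is supported in $N_j=\{x:\dist(x,\Xi)\le2^{-j}\}$. Let $X$ be a maximal $2^{-j}$-separated subset of $\Xi$, so that the balls $B(x,2^{1-j})$, $x\in X$, cover $N_j$. Cover $\Omega$ by $Ch^{-d}$ balls of radius $2^{-j_0}$, and apply Lemma \ref{packing} in each of them. With the constant $\Gamma$ of that lemma enlarged to allow for \eqref{slow}, we get
$$\int_{N_j}2^{-\Gamma S_j}\le C2^{-jd}h^{-d}(2^jh)^{d-1}=C(2^jh)^{-1}.$$
Take $\gamma_0=\frac12\min(1,c_1/\Gamma)$. Since $\frac1p=\frac12+\gamma$,
$$\|G_j*\mu\|_p\le\|2^{c_1S_j/2}\,G_j*\mu\|_2\Bigl(\int_{N_j}2^{-c_1S_j/(2\gamma)}\Bigr)^\gamma.$$
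The last factor is at most $C(2^jh)^{-\gamma}$, and Lemma \ref{weighted} finishes the proof.
\end{proof}

\section{Interpolation with positive definite RBFs}\label{S:PD}

\subsection{Main result for positive definite RBFs}

\begin{theorem}\label{main}
Let $\phi$ satisfy Assumption \ref{A1}, let $f=\phi*\nu$ with $\nu\in L_2$ supported in $\Omega$, and let $\Xi\subset\Omega$ be any sufficiently dense finite set.
\begin{enumerate}
\item[(a)] For $\tau\le\sigma<2\tau-d/2$,
$$\|f-I_\Xi f\|_{H^\sigma(\R^d)}\le Ch^\tau q^{\tau-\sigma}\|\nu\|_2.$$
\item[(b)] If $\phi$ also satisfies Assumption \ref{A2}, there is $p_0\in[1,2)$, depending only on $\phi$, such that for $p_0\le p\le2$ and $\tau\le\sigma<2\tau-d+d/p$,
\begin{equation}\label{mainbound}
\|f-I_\Xi f\|_{B^\sigma_{p,2}(U)}\le Ch^{2\tau-\sigma}\rho^{(\sigma-\tau-\frac1p+\frac12)_+}\|\nu\|_2.
\end{equation}
The same bound holds in $W_p^\sigma(U)$ if $\sigma>\tau$ and $\sigma\ne\tau+\frac1p-\frac12$.
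\end{enumerate}
\end{theorem}

\begin{proof}
Let $u=f-I_\Xi f=\phi*T$, where $T=\nu-\mu$. We may assume $u\ne0$. Since $\|u\|_{H^\sigma}\asymp\|T\|_{H^{\sigma-2\tau}}$, part (a) follows from \eqref{doubling} and Lemma \ref{bernstein} with $p=2$.

For (b), define $p_0$ by $\frac1{p_0}-\frac12=\min(\gamma_0,\eta/d)$, and let $p_0\le p<2$. By Assumption \ref{A2}, $Au=T+w$ with $\|w\|_{H^{\eta-\tau}}\le C\|T\|_{H^{-\tau}}$. So \eqref{equation} holds, and $\M\le Ch^\tau\|\nu\|_2$ by \eqref{doubling}. Theorem \ref{gain} and Lemma \ref{bernstein} now bound $\|T\|_{B^{\sigma-2\tau}_{p,2}}$ by the right side of \eqref{mainbound}. Since $1/a$ is a symbol of order $-2\tau$, the same bound holds for $\|A^{-1}T\|_{B^\sigma_{p,2}}$. Because $d\gamma\le\eta$, the remainder satisfies
$$\|u-A^{-1}T\|_{B^\sigma_{p,2}(U)}\le C\|u-A^{-1}T\|_{H^\sigma}\le C\|T\|_{H^{\sigma-2\tau-\eta}}\le C\|T\|_{B^{\sigma-2\tau}_{p,2}}.$$
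This proves \eqref{mainbound}. Its exponents are affine in $\sigma$ on either side of $\tau+\gamma$, so the last assertion follows from \eqref{interp}.
\end{proof}

The upper limits on $\sigma$ cannot be raised: for the Mat\'ern kernel, $\phi$ itself does not belong to $B^{2\tau-d+d/p}_{p,2}$ near the origin.

\subsection{Sharpness}
The extremal sites below lie on slightly corrugated hyperplanes. The idea comes from the Babu\v ska paradox for hinged plates. For $\tau=2$, our amplitude is the critical one found by Arrieta and Lamberti \cite{AL} for oscillating boundaries. In this subsection $h$ and $q$ are free parameters, and $\rho=h/q$.

\begin{theorem}\label{lower}
Let $\phi$ satisfy Assumption \ref{A1}, with $d\ge2$ and $\tau>3/2$. Let $1\le p\le2$ and $\tau\le\sigma<2\tau-d+d/p$. For all small $h$ and all $0<q\le h$ there are $\Xi\subset\Omega$, with $h_\Xi\le(d+1)h$ and $q_\Xi\ge q/2$, and a nonzero $\nu\in C_c^\infty(\Omega^\circ)$, such that $f=\phi*\nu$ satisfies
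$$\|f-I_\Xi f\|_{B^\sigma_{p,\infty}(\Omega^\circ)}\ge ch^{2\tau-\sigma}\rho^{(\sigma-\tau-\gamma)_+}\|\nu\|_2.$$
\end{theorem}

\begin{proof}
Write $u=f-I_\Xi f$, and let $\|u\|_B$ be the norm in the statement. Fix a nonzero $\chi\in C_c^\infty(\Omega^\circ)$ with $\chi\ge0$, and let $z_1(x)=\chi(x)\sin(2\pi x_d/h)$. In both cases below we start from the points of a (perturbed) lattice that lie in $\Omega$. As long as possible, we then add a point of $\Omega$ at distance more than $(d+1)h$ from those already chosen. For small $h$, the added points lie outside the support of $\chi$.

\smallskip
\noindent\emph{Case 1: $\sigma\le\tau+\gamma$, or $\rho$ is below a given constant.} Start from $h\Z^d$ and take $\nu=z_1$. Since $z_1|_\Xi=0$ and $\|z_1\|_\N\le Ch^{-\tau}$, \eqref{galerkin} gives $\|u\|_\N\ge ch^\tau$. The claim follows from
$$\|u\|_\N^2=\int z_1u\le C\|z_1\|_{B^{-\sigma}_{p',1}}\|u\|_B\le Ch^\sigma\|u\|_B,$$
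where $p'$ is the exponent conjugate to $p$.

\smallskip
\noindent\emph{Case 2: $\sigma>\tau+\gamma$ and $\rho$ is large.} Let $Y=q\Z^{d-1}\times h\Z$ and $\varepsilon=h\rho^{1/2-\tau}$, so that $\varepsilon\le q$. For $y\in Y$ put $s(y)=(-1)^{y_1/q}$ and $y^*=y+(0,\dots,0,\varepsilon s(y))$. Start from the points $y^*$. Define
$$\mathfrak m=hq^{d-1}\sum_{y\in Y}\delta_y,\qquad\Lambda(g)=\frac h\varepsilon\int\chi(y)s(y)g(y^*)\,\dif\mathfrak m(y).$$
The measure $\Lambda$ is supported on $\Xi$. Write $g(y^*)=(g(y^*)-g(y))+g(y)$, and in the second term sum by parts $n$ times in $y_1$. With a fixed neighborhood $\Omega'\Subset\Omega^\circ$ of the support of $\chi$, this gives
\begin{equation}\label{Lambda}
|\Lambda(g)|\le C\int_{\Omega'}\sup_{B(y,nq)}\Bigl(h|\nabla g|+\rho^{\tau-1/2}q^n\max_{|\alpha|\le n}|D^\alpha g|\Bigr)\dif\mathfrak m(y).
\end{equation}
For $r\le h$ we have $\mathfrak m(B(x,r))\le C\omega_rr^d$, where $\omega_r=\frac hr\max(1,q/r)^{d-1}$.

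Let $\delta>0$ be a small constant, and assume that $\rho$ is large in terms of $\delta$. Choose $l$ with $\delta h/2<2^{-l}\le\delta h$, and take $\nu=G_l*\Lambda$. By \eqref{Lambda}, $\|\nu\|_\infty\le C_\delta$.

We first bound $\|u\|_\N$ from below. Let $\zeta\in C_c^\infty(-2,2)$ equal $1$ on $[-1,1]$, and put
$$z_2(x)=\chi(x)\sin(2\pi\varepsilon/h)\cos(\pi x_1/q)\sum_{i\in\Z}\zeta\Bigl(\frac{x_d-ih}q\Bigr).$$
Then $z=z_1-z_2$ vanishes on $\Xi$. Also $\|z_2\|_{H^t}\le C\rho^{-\tau}q^{-t}$ for $0\le t\le n$, so $\|z\|_\N\le Ch^{-\tau}$. Next,
$$\Lambda(z_1)=\frac h\varepsilon\sin\Bigl(\frac{2\pi\varepsilon}h\Bigr)\int\chi(y)\chi(y^*)\,\dif\mathfrak m(y)\ge c.$$
By \eqref{Lambda}, $|\Lambda(z_1-G_l*z_1)|\le C\delta+C\rho^{\tau-1/2-n}$, while $|\int\nu z_2|\le C_\delta\rho^{-\tau}$. Hence $\int\nu z\ge c/2$, and \eqref{galerkin} gives
\begin{equation}\label{energy}
\|u\|_\N\ge c_2h^\tau,\qquad\text{with $c_2$ independent of $\delta$.}
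\end{equation}

We now show that part of this energy is at scale $q$. Let $w_j=(G_j-G_{j-1})*u$. Since $\Lambda(u)=0$,
\begin{equation}\label{split}
\|u\|_\N^2=\int\nu u=\Lambda(G_l*u)=-\sum_{j>l}\Lambda(w_j).
\end{equation}
Write $r=2^{-j}$, and let $w_j^*(y)=\max_{|\alpha|\le n}r^{|\alpha|}\sup_{B(y,nr)}|D^\alpha w_j|$. The Sobolev embedding on balls of radius $nr$, together with \eqref{means2}, gives
$$\int_{\Omega'}w_j^*\,\dif\mathfrak m\le C\Bigl(\int_{\Omega'}(w_j^*)^p\,\dif\mathfrak m\Bigr)^{1/p}\le C\omega_r^{1/p}r^\sigma\|u\|_B.$$
The same holds with $w_j^*(y^*)$ in place of $w_j^*(y)$. Using \eqref{Lambda} for $r\ge q$, and the definition of $\Lambda$ for $r<q$, we find
\begin{equation}\label{pieces}
|\Lambda(w_j)|\le C\omega_r^{1/p}r^\sigma\|u\|_B\times
\begin{cases}h/r+\rho^{\tau-1/2}(q/r)^n,&r\ge q,\\\rho^{\tau-1/2},&r<q.\end{cases}
\end{equation}
This argument also applies with $(p,\sigma)$ replaced by $(2,\tau)$, and then gives
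$$|\Lambda(w_j)|\le Ch^\tau\|u\|_\N\times
\begin{cases}(r/h)^{\tau-3/2}+(q/r)^{n-\tau+1/2},&r\ge q,\\(r/q)^{\tau-d/2},&r<q.\end{cases}$$
All three exponents are positive, and $r\le\delta h$. By \eqref{energy} we can therefore fix $\delta$ so that the terms of \eqref{split} with $r\notin[\delta q,q/\delta]$ total at most $\frac12\|u\|_\N^2$. Applying \eqref{pieces} to the other terms gives
$$\tfrac12c_2^2h^{2\tau}\le C_\delta\,\rho^{\tau+\gamma}q^\sigma\|u\|_B.$$
Since $\|\nu\|_2\le C_\delta$, this is the claim.
\end{proof}

\begin{corollary}
Let $\phi$ satisfy Assumptions \ref{A1} and \ref{A2}, with $d\ge2$ and $\tau>3/2$, and let $1\le p\le\infty$. The estimate
$$\|f-I_\Xi f\|_{W_p^\sigma(U)}\le Ch_\Xi^{2\tau-\sigma}\|\nu\|_2$$
holds for some $\sigma>\tau$, uniformly over all $\nu\in L_2$ supported in $\Omega$ and all sufficiently dense $\Xi$, if and only if $p<2$. For $p_0\le p<2$, the supremum of the admissible $\sigma$ is $\tau+\frac1p-\frac12$.
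\end{corollary}

\begin{proof}
Combine Theorems \ref{main} and \ref{lower}. For $p<p_0$ use the upper bound at $p_0$, together with \eqref{interp}. For $p>2$ use the lower bound at $2$.
\end{proof}

\subsection{A note on the range of $p$}
One would like to take $p_0=1$ in Theorem \ref{main}. The next result shows that no value of $p_0$ below $2$ serves all kernels, even for fixed $d$ and $\tau$. Indeed, no fixed gain in smoothness does.

\begin{theorem}\label{counter}
Let $\tau>d/2$ and $0<s<\tau$. There is an RBF $\phi$, supported in the unit ball and satisfying Assumptions \ref{A1} and \ref{A2}, with the following property. For every $\Omega$ and $h>0$ there is $\nu\in C_c^\infty(\Omega^\circ)$ such that $f=\phi*\nu$ satisfies
$$\sup\bigl\{\|f-I_\Xi f\|_{B^{\tau+s}_{1,\infty}}:\Xi\subset\Omega,\ h_\Xi\le h\bigr\}=\infty.$$
\end{theorem}

These errors are supported within distance $1$ of $\Omega$. So they are also unbounded in $B^{\tau+s}_{p,\infty}(U)$, for all $p\ge1$ and all large $U$.

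\begin{proof}
\emph{Step 1: the kernel.} Choose an integer $m>\tau$ with $\tau(\lceil\tau\rceil+d+2)/m<s/2$. Put $L=m+\lceil\tau\rceil+1$ and $N=L+2$. Let $B$ be the closed unit ball. We need a smooth radial $\Phi$, supported in $B$, with $\widehat\Phi>0$ and the following property:
\begin{itemize}
\item[($*$)] the Taylor polynomials of degree $N-1$ at $0$ of the functions $1$ and $D^\alpha\Phi$, $|\alpha|<L$, are linearly independent.
\end{itemize}
The Gaussian $e^{-|x|^2}$ satisfies ($*$), because no polynomial of degree less than $L$ agrees with $e^{|x|^2}$ through degree $L+1$. Property ($*$) is an open condition on finitely many derivatives at $0$, and is invariant under dilation. So we may take for $\Phi$ a dilate of $e^{-|x|^2}\Psi(x/R)$, where $R$ is large and $\Psi\in C_c^\infty$ is radial and positive definite with $\Psi(0)=1$.

For large $\lambda$ define
$$\phi=\sum_{k\ge0}\lambda^{k(d-2\tau)}\Phi(\lambda^k\cdot)=\Phi+\lambda^{d-2\tau}\phi(\lambda\cdot).$$
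Then $\widehat\phi=\sum_k\lambda^{-2k\tau}\widehat\Phi(\lambda^{-k}\cdot)$ is a symbol of order $-2\tau$, and $\widehat\phi\ge c\lambda^{-2\tau}(1+|\omega|)^{-2\tau}$. Both assumptions hold, with $a=1/\widehat\phi$. In Steps 1 and 2, constants are independent of $\lambda$.

\emph{Step 2: a self-similar problem.} Let $\varepsilon=\lambda^{-\tau/m}$ and $Y=3\lambda^{-1}\Z^d\cap B(0,\varepsilon)$. Note that $\varepsilon\to0$ and $\varepsilon\lambda\to\infty$ as $\lambda\to\infty$. Define $X_0=\{0\}$ and $X_J=Y+\lambda^{-1}X_{J-1}$. The set $X_J$ lies in $B(0,2\varepsilon)$ and is $\lambda^{-J}$-separated.

We claim that there is $\delta>0$ such that the following holds for large $\lambda$. If $\|g-1\|_{C^N(B)}\le\delta$, and $\mu$ is the measure on $X_J$ with $\phi*\mu=g$ on $X_J$, then
\begin{equation}\label{growth}
\sum_\xi|\mu_\xi|\ge c\lambda^{J(\tau-s/2)}.
\end{equation}
This is clear for $J=0$. Let $J\ge1$, and put $E=\|\phi*\mu\|_\N$, so that $E^2=\langle\mu,g\rangle$.

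Suppose the derivatives of $w$ of order less than $L$ vanish at $0$. Multiply $w$ by a cutoff at scale $\varepsilon$ that equals $1$ on $B(0,2\varepsilon)$, and use $\|\cdot\|_\N\le C\lambda^\tau\|\cdot\|_{H^\tau}$. This gives
\begin{equation}\label{flat}
|\langle\mu,w\rangle|\le CE\lambda^\tau\varepsilon^{L-\lceil\tau\rceil}\|w\|_{C^L(B)}=C\varepsilon E\|w\|_{C^L(B)}.
\end{equation}
The function $g$ is the sum of such a $w$ and a bounded combination of finitely many fixed Schwartz functions with spectrum in $B$. These have bounded native norms, since $\widehat\phi\ge\widehat\Phi$. Thus $E^2\le CE$, so $E\le C$. Using $\widehat\phi\ge\widehat\Phi$ again, $r=g-\Phi*\mu$ is bounded in $C^N(B)$.

Apply \eqref{flat} to the Taylor remainders of $\Phi(x-\cdot)$ and its derivatives. It follows that
$$r=1-\sum_{|\alpha|<L}c_\alpha D^\alpha\Phi+O(\delta+\varepsilon)\qquad\text{in }C^N(B)$$
for some numbers $c_\alpha$. By ($*$), if $\delta$ and $\varepsilon$ are small, some derivative of $r$ of order less than $N$ has modulus at least $c$ at $0$.

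Let $P$ be the Taylor polynomial of degree $N-1$ of $r(\varepsilon\cdot)$, and let $t=\max_B|P|$. Then $t\ge c\varepsilon^{N-1}$, and
$$\|r(\varepsilon\cdot)-P\|_{C^N(2B)}\le C\varepsilon^N\le C\varepsilon t.$$
So $r(\varepsilon\cdot)$ has $C^N(2B)$ norm at most $Ct$, and has modulus at least $ct$ on some ball of radius $c$ in $B$. Hence there are at least $c(\varepsilon\lambda)^d$ points $y\in Y$ with
$$|r(y)|\ge c\varepsilon^{N-1},\qquad\Bigl\|\frac{r(y+\cdot/\lambda)}{r(y)}-1\Bigr\|_{C^N(B)}\le\frac C{\varepsilon\lambda}\le\delta.$$

Let $\mu^y$ be the part of $\mu$ on $y+\lambda^{-1}X_{J-1}$, transported to $X_{J-1}$. Distinct clusters are more than $1/\lambda$ apart, so the scaling identity for $\phi$ gives
$$\phi*\mu^y=\lambda^{2\tau-d}\,r(y+\cdot/\lambda)\qquad\text{on }X_{J-1}.$$
The case $J-1$ thus applies at each of the selected points $y$. The lower bound is multiplied by at least
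$$c(\varepsilon\lambda)^d\lambda^{2\tau-d}\varepsilon^{N-1}=c\lambda^{\tau-\tau(\lceil\tau\rceil+d+2)/m}\ge\lambda^{\tau-s/2}.$$
This proves \eqref{growth}. We now fix $\lambda$.

\emph{Step 3: the sites and the target.} Constants may now depend on everything except $J$. Choose a finite $\Xi'\subset\Omega^\circ$ with fill distance at most $h$. Choose a closed ball $B'=x_0+\lambda^{-l}B\subset\Omega^\circ$, where $l\ge1$ is an integer and $\dist(x_0,\Xi')>2\lambda^{-l}$. Let
$$X_J'=x_0+\lambda^{-l}X_J,\qquad\Xi_J=\Xi'\cup X_J',\qquad\phi^\sharp=\lambda^{l(d-2\tau)}\phi(\lambda^l\cdot).$$
The function $\phi^\flat=\phi-\phi^\sharp$ is smooth.

For data $F\in\mathcal X=C^N(B')\times\R^{\Xi'}$, let $\phi*\mu_J(F)$ be the interpolant on $\Xi_J$. Since $F$ has an extension to $H^\tau$, we have $\|\mu_J(F)\|_{H^{-\tau}}\le C\|F\|_{\mathcal X}$. So the maps $R_JF=(F-\phi^\flat*\mu_J(F))|_{B'}$ are uniformly bounded from $\mathcal X$ to $C^N(B')$. The part $\mu'$ of $\mu_J(F)$ on $X_J'$ satisfies $\phi^\sharp*\mu'=R_JF$ on $X_J'$. After rescaling, Step 2 shows that $\mu_J(F)$ obeys \eqref{growth} whenever $\|R_JF-1\|_{C^N(B')}\le\delta$.

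Let $\mu_J^*$ be the measure on $X_J'$ with $\phi^\sharp*\mu_J^*=1$ on $X_J'$, and put $F_J=\mathbf 1_{B'}+\phi^\flat*\mu_J^*$. Then $\mu_J(F_J)=\mu_J^*$ and $R_JF_J=1$. The measures $\mu_J^*$ are bounded in $H^{-\tau}$, so a subsequence of $(F_J)$ converges in $\mathcal X$.

The data of the functions $\phi*\nu$, $\nu\in C_c^\infty(\Omega^\circ)$, are dense in $\mathcal X$. Indeed, a functional annihilating them is a distribution $T$ supported in $B'\cup\Xi'$. Taking $\nu=T*G_j*G_j$ with $j$ large gives $\int\widehat\phi\,|\widehat T|^2\widehat G_j^2=0$, so $T=0$.

We can therefore choose one $f=\phi*\nu$ for which $\mu_J=\mu_J(f)$ obeys \eqref{growth} for infinitely many $J$. Take $2^{-j}$ to be a small multiple of $\lambda^{-J}$. By \eqref{means},
$$c\lambda^{J(\tau-s/2)}\le\|G_j*\mu_J\|_1\le C\lambda^{J(\tau-s)}\|\mu_J\|_{B^{s-\tau}_{1,\infty}}\le C\lambda^{J(\tau-s)}\|I_{\Xi_J}f\|_{B^{\tau+s}_{1,\infty}}.$$
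Since $f\in C_c^\infty$, the theorem follows.
\end{proof}

\section{Interpolation using surface splines}\label{S:CPD}
Theorem \ref{gain} uses only the equation \eqref{equation}, so it also applies to the standard conditionally positive definite example. Let $m>d/2$ be an integer, and let $\phi_m$ be the surface spline with $(-\Delta)^m\phi_m=\delta_0$. Let $\mathcal P_{m-1}$ denote the polynomials of degree less than $m$. The interpolant now has the form $I_\Xi f=\phi_m*\mu+P$, with $P\in\mathcal P_{m-1}$ and $\mu\perp\mathcal P_{m-1}$.

\begin{corollary}
Let $f\in\phi_m*\nu+\mathcal P_{m-1}$, where $\nu\in L_2$ is supported in $\Omega$ and $\nu\perp\mathcal P_{m-1}$. Then the conclusions of Theorem \ref{main}(b) hold with $\tau=m$ and some $p_0=p_0(d,m)<2$.
\end{corollary}

\begin{proof}
The error $u$ satisfies $(-\Delta)^mu=\nu-\mu$ and $|u|_{W_2^m(\R^d)}^2=\int\nu u$; see \cite[Section 6.1]{HR}. By \eqref{zeros}, $|u|_{W_2^m(\R^d)}$ and $\|u\|_{L_2(\Omega)}$ are at most $Ch^m\|\nu\|_2$. The same bound follows for $\|\nu-\mu\|_{H^{-m}}$. By Poincar\'e's inequality, it also holds for $\|u\|_{W_2^m(U')}$, where $U'$ is a ball containing $\overline U$.

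Let $\chi\in C_c^\infty(U')$ equal $1$ on $U$, and let $A=(1-\Delta)^m$. Then $A(\chi u)=\nu-\mu+w$, where $w$ arises from $u$ by a differential operator of order $2m-1$ with coefficients in $C_c^\infty(U')$. So $\chi u$, which we may assume nonzero, satisfies \eqref{equation} with $\eta=\frac12$ and $\M\le Ch^m\|\nu\|_2$. Apply Theorem \ref{gain}, Lemma \ref{bernstein} and the interior elliptic estimate
$$\|u\|_{B^\sigma_{p,2}(U)}\le C\bigl(\|\nu-\mu\|_{B^{\sigma-2m}_{p,2}}+\|u\|_{L_2(U')}\bigr).\qedhere$$
\end{proof}

\appendix
\section{A packing estimate for zeros}\label{app}
The following lemma uses only the inequalities \eqref{H}. Its form is modeled on the estimates of Bishop and Jones \cite{BJ}, in which length is controlled by an exponential of summed $\beta$-numbers. The device of counting the scales at which a cone meets a set comes from quantitative rectifiability; see \cite{Dab,MO}.

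\begin{lemma}\label{packing}
There are $\Gamma$ and $C$, depending only on $d$, $n$ and the constant in \eqref{H}, such that the following holds. If $0\le l\le J$ and $X$ is a $2^{-J}$-separated set of zeros of $u$ in a ball of radius $2^{-l}$, then
\begin{equation}\label{pack}
\sum_{x\in X}2^{-\Gamma\sum_{l\le j<J}\beta_j(x)}\le C2^{(J-l)(d-1)}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: one polynomial for many scales.} Fix $x$, and suppose that $\sum_{j\in I}\beta_j(x)\le\delta\le\frac12$ on a nonempty finite interval $I$ of integers. Omit $x$ from the notation. For $j\in I$ we have $0<e_j\le2\beta_jm_j$, and hence
\begin{equation}\label{drift}
\|P_{j+1}-P_j\|_{(j)}\le C\beta_jm_j.
\end{equation}
Fix a degree $k<n$ and put $F(j)=2^{jk}m_j$. Let $j'\le i\le j''$ lie in $I$. Use \eqref{drift} to compare each part of $P_i$ of degree $k'\le k$ with that of $P_{j''}$, and each part of degree $k'>k$ with that of $P_{j'}$. In both cases, the factor $2^{t(k-k')}$ does not decrease as $t$ moves from $i$ to the endpoint in question. Therefore
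$$F(i)\le F(j')+F(j'')+C\sum_{j'\le t<j''}\beta_tF(t).$$
For small $\delta$ it follows that $\max_{[j',j'']}F\le2(F(j')+F(j''))$.

Let $i_k$ minimize $F$ on $I$, and put $H_k=P_{i_k}^{(k)}$. For $j\in I$ we then have $F\le4F(j)$ between $i_k$ and $j$, so \eqref{drift} gives $\|P_j^{(k)}-H_k\|\le C\delta F(j)$. Thus $P=\sum_kH_k$ satisfies $\|P_j-P\|_{(j)}\le C\delta m_j$ for all $j\in I$. In particular $P\ne0$, and by \eqref{H} and Taylor's formula,
\begin{equation}\label{shadow}
|u(x+y)-P(y)|\le C_1\delta\|P\|_{(j)}\qquad(j\in I,\ |y|\le2^{-j}).
\end{equation}

\emph{Step 2: a cone with few zeros.} A product of nonzero homogeneous polynomials cannot vanish on the whole unit sphere. By compactness, there are $c_0,\vartheta\in(0,1)$ and a finite set of unit vectors, all depending only on $d$ and $n$, such that one vector $\mathbf v$ of the set satisfies
$$|H_k(y)|\ge c_0\|H_k\|\,|y|^k\qquad\text{for all $k<n$ and all }y\in\mathcal C_{\mathbf v}.$$
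Here $\mathcal C_{\mathbf v}=\{y:\dist(y,\R\mathbf v)\le\vartheta|y|\}$.

The ratio of any two nonzero numbers among the $2^{-jk}\|H_k\|$ changes geometrically with $j$. So, for all but $M=M(d,n)$ values of $j$, one of these numbers exceeds $2^{n+1}/c_0$ times the sum of the others. For such $j$,
$$|P(y)|\ge c_02^{-n-2}\|P\|_{(j)}\qquad(y\in\mathcal C_{\mathbf v},\ 2^{-j-1}<|y|\le2^{-j}).$$
Fix $\delta$ small enough for Step 1, and with $C_1\delta<c_02^{-n-2}$. By \eqref{shadow}, there are at most $M$ indices $j\in I$ for which $u(x+\cdot)$ has a zero $y\in\mathcal C_{\mathbf v}$ with $2^{-j-1}<|y|\le2^{-j}$.

\emph{Step 3: projection.} Let $x_i$ be finitely many zeros of $u$ in a ball of radius $2^{-l}$. Let $r_i=2^{-l_i}$ with $l_i\ge l$. Suppose that the balls $B(x_i,r_i)$ are disjoint, and that $\sum_{l\le j<l_i}\beta_j(x_i)\le\delta$. We claim that
\begin{equation}\label{flatpack}
\sum_ir_i^{d-1}\le C2^{-l(d-1)}.
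\end{equation}
We may assume that Step 2 assigns the same $\mathbf v$ to all the $x_i$; if $l_i=l$, any $\mathbf v$ will do. Take a line parallel to $\mathbf v$, and let $Z$ consist of those $x_i$ for which the line meets $B(x_i,\vartheta r_i)$. For distinct $x_i,x_{i'}\in Z$ we have
$$x_{i'}-x_i\in\mathcal C_{\mathbf v},\qquad r_i<|x_{i'}-x_i|\le2^{1-l}.$$
So the distances from any point of $Z$ to the others fall into at most $M+1$ of the intervals $(2^{-j-1},2^{-j}]$.

This forces $\#Z\le C_d^{M+1}$, by induction on the number of intervals. Indeed, if $Z$ has diameter $R>0$, each of its points is at distance at least $R/2$ from another. Splitting $Z$ into $C_d$ parts of diameter at most $R/4$ therefore removes at least one interval for every point.

It follows that the projections of the balls $B(x_i,\vartheta r_i)$ along $\mathbf v$ have bounded overlap. Comparing $(d-1)$-dimensional volumes gives \eqref{flatpack}.

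\emph{Step 4: iteration.} Fix $J$ and $\Gamma$. Let $Q$ be the best constant in \eqref{pack}, taken over all $0\le l\le J$ and all admissible $X$. It is finite.

Given $l$ and $X$, assign to $x\in X$ the largest $l(x)\in[l,J]$ with $\sum_{l\le j<l(x)}\beta_j(x)\le\delta$. By Vitali's lemma, there are disjoint balls $B(x_i,r_i)$, with $x_i\in X$, $l_i=l(x_i)$ and $r_i=2^{-l_i}$, whose triples cover $X$.

If $l_i=J$, the triple contains at most $C$ points of $X$. If $l_i<J$, then $\sum_{l\le j\le l_i}\beta_j(x_i)>\delta$. By \eqref{slow}, the same sum is at least $c\delta$ at every point of the triple. Cover the triple by $C$ balls of radius $2^{-l_i-1}$, and apply the definition of $Q$ in each. Altogether, by \eqref{flatpack}, the left side of \eqref{pack} is at most
$$C(1+2^{-c\delta\Gamma}Q)\sum_i2^{(J-l_i)(d-1)}\le C_2(1+2^{-c\delta\Gamma}Q)\,2^{(J-l)(d-1)},$$
where $C_2$ does not depend on $\Gamma$ or $J$. Choose $\Gamma$ with $C_22^{-c\delta\Gamma}\le\frac12$. Then $Q\le2C_2$.
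\end{proof}

\end{document}
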